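\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\T}{\mathcal{T}}

\title{A Simple $3.25$-Approximation for the Cumulative Vehicle Routing Problem with Stochastic Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Cumulative Vehicle Routing Problem with Stochastic Demands (Cu-VRPSD), a capacitated vehicle pays for distance at a rate that grows with its load, and it learns each demand only on arrival. Zhao and Xiao (ISAAC 2024) gave a randomized $3.456$-approximation algorithm for the unsplittable case, using different policies for three ranges of the cost parameters and numerically tuned constants. We give a short, self-contained proof of their theorem, with the better ratio $\alpha+1.75=3.25$, where $\alpha=1.5$ is the approximation ratio for metric TSP. One policy covers all ranges, and its analysis consists of one integral and a few linear inequalities. The main change is that the vehicle keeps spare room instead of carrying backup goods. The same analysis also gives a short proof of their ratio $3.194$ for known demands.
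\end{abstract}

\section{Introduction}
In the Vehicle Routing Problem (VRP)~\cite{DR}, a vehicle of capacity $Q$ supplies $n$ customers in a metric space from a depot, where it can reload as often as needed. The cost is the distance traveled. The Cumulative Vehicle Routing Problem (Cu-VRP)~\cite{KKY} models fuel consumption instead. For given $a,b\ge0$, a unit of distance costs $a+bx$ when the load is $x$.

If the demands are independent random variables that are revealed on arrival, the two problems are called VRPSD~\cite{Ber} and Cu-VRPSD~\cite{GMS16}. A solution is then a policy, and the objective is its expected cost. Cu-VRPSD has a difficulty that VRPSD lacks: a light vehicle must reload often, while a heavy one pays for goods it may never use. We study the \emph{unsplittable} variants, in which each customer must receive its whole demand at once.

\subsection{Related Works}
Let $\alpha$ be the approximation ratio of the algorithm used for the metric Traveling Salesman Problem (TSP). One can take $\alpha=1.5$~\cite{Chr,Ser}.

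\textbf{VRP(SD).}
Partitioning a TSP tour~\cite{HR} gives the ratio $\alpha+2$ for VRP~\cite{AG}. Gupta, Nagarajan, and Ravi~\cite{GNR} obtained the same ratio for VRPSD by starting with a random load. For VRP, Friggstad et al.~\cite{FMRS} introduced a reserve tank of backup goods. They obtained $\alpha+1.75$ by combining it with matching, and $\alpha+1+\ln2+\varepsilon$ by combining it with LP rounding. Recently, Zhao and Xiao~\cite{ZX26} reached the ratio $3$ for VRPSD with a tour computed by weighted matroid parity, and Wang~\cite{Wang} used that tour to reach $2.5$ for VRP. All of these ratios concern the case $b=0$.

\textbf{Cu-VRP(SD).}
Gaur, Mudgal, and Singh proved the ratio $4$ for Cu-VRP~\cite{GMS13}, and the ratios $7$ and $6$ for Cu-VRPSD~\cite{GMS16,GMS20}. The work closest to ours is that of Zhao and Xiao~\cite{ZX}. Their main theorem \cite[Theorem~5]{ZX} is a randomized $3.456$-approximation for Cu-VRPSD. They also proved the ratios $3.25$ for VRPSD and $3.194$ for Cu-VRP. We know of no later improvement of $3.456$ for general $a$ and $b$.

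\subsection{Our Results}
We prove that Cu-VRPSD has a randomized $(\alpha+1.75)$-approximation algorithm for all $a,b\ge0$. This implies the main theorem of~\cite{ZX}; see Table~\ref{res}. The only outside results that the proof uses are a TSP algorithm and Edmonds' matching algorithm. Section~\ref{sec:det}, which the main proof does not need, treats known demands. The results of~\cite{ZX} for splittable demands already have short proofs, and we do not revisit them.

\begin{table}[ht]
\centering
\small
\begin{tabular}{c|c|c}
\hline
\textbf{Problem} & \textbf{Zhao and Xiao~\cite{ZX}} & \textbf{This Paper}\\
\hline
Cu-VRPSD & $3.456$ & $\alpha+1.75=\mathbf{3.25}$ (Thm.~\ref{main})\\
VRPSD & $3.25$ (later $3$~\cite{ZX26}) & $3.25$ (Cor.~\ref{cor})\\
Cu-VRP & $3.194$ & $3.194$ (Thm.~\ref{det})\\
\hline
\end{tabular}
\caption{Ratios for the unsplittable variants when $\alpha=1.5$.}
\label{res}
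\end{table}

\textbf{The main idea.}
Let $Q=1$, and let the vehicle follow a TSP tour. A customer whose demand exceeds the current load may force two trips to the depot, one for its own goods and one to restock. The algorithm of~\cite{ZX} avoids the second trip for small customers by carrying $1/3$ unit of backup goods, so that its load is uniform on $[1/3,1)$. These goods are expensive when $b$ is large. The proof in~\cite{ZX} therefore switches to other policies when $a/b\le1.444$ and when $a/b\le0.375$, tracks the second moment of the demand profile, and balances the resulting bounds numerically.

We keep the load uniform on $[0,\lambda)$ for some $\lambda\le2/3$, and reload \emph{before} serving the customer. The spare room lets one trip bring both the customer's goods and the new stock. For $\lambda=2/3$, this saves as many trips as the backup goods do, but the mean load is $1/3$ instead of $2/3$. Since spare room costs nothing to carry, the same rule works for every value of $a/b$.

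The other ingredients come from earlier work. The uniformly distributed load is from~\cite{GNR}, and limiting the load according to $a/b$ is from~\cite{GMS13,GMS20}. Skipping large customers, with a coin deciding which ones to skip, is from~\cite{ZX}. Our reloading rule is a mirror image of the reserve tank of~\cite{FMRS}, and the matching step and the averaging in Lemma~\ref{avg} follow the $(\alpha+1.75)$-approximation given there.

\section{Notations}
The depot is $v_0$, the customers are $v_1,\dots,v_n$, and $w$ is the metric. Let $l_i=w(v_0,v_i)$, let $\tau$ be the weight of an optimal TSP tour, and write $x^+=\max\{x,0\}$. Dividing the demands by $Q$ and multiplying $b$ by $Q$, we may assume $Q=1$.

A \emph{tour} is a cycle through the depot. The vehicle starts it with at most one unit of goods, makes deliveries along it, and brings any remainder back. An \emph{itinerary} $\T$ is a collection of tours. Crossing an edge $e$ with load $x$ incurs the \emph{vehicle cost} $a\,w(e)$ and the \emph{cargo cost} $bx\,w(e)$. The total of these costs over $\T$ is $Cu(\T)$.

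\subsection{Problem Definitions}
\begin{definition}[\textbf{Unsplittable Cu-VRPSD}]
The demands are independent random variables $\chi_i\in[0,1]$, none of which is almost surely zero. The value of $\chi_i$ is revealed at the first visit to $v_i$. Find a policy whose itinerary $\T$ meets each demand in a single delivery and minimizes $\mathbb{E}[Cu(\T)]$. A customer may be visited more than once.
\end{definition}

Cu-VRP is the case of constant demands, and VRPSD is the case $a=1$, $b=0$. A feasible policy visits every customer almost surely~\cite{GNR}: the event that it never visits $v_i$ is independent of $\chi_i$, and $\Pr[\chi_i>0]>0$.

From now on, fix a demand vector $d$ and any itinerary $\T^*$ that is feasible for $d$ and visits all customers. To prove a ratio $\rho$, it is enough to bound our expected cost on $d$ by $\rho\cdot Cu(\T^*)$, where the expectation is over our own random choices. Indeed, we can then take $\T^*$ to be the itinerary of an optimal policy and average over the demands.

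\subsection{The Lower Bounds}
Let $W$ be the total length of $\T^*$, and define
\[
R=\sum_{i}d_il_i,\qquad D_i=(2a+bd_i)\,l_i .
\]
Thus $D_i$ is the cost of serving $v_i$ by a tour of its own. For a set $S$ of customers, let $M(S)$ be the minimum cost of serving $S$ by tours with at most two customers each. The next two lemmas are standard~\cite{HR,GMS20,FMRS}, and we include their proofs.

\begin{lemma}\label{lb}
We have $\tau\le W$, $\ 2R\le W$, and $aW+bR\le Cu(\T^*)$.
\end{lemma}
\begin{proof}
Concatenating the tours of $\T^*$ and shortcutting gives a TSP tour, so $\tau\le W$. A tour that serves $v_i$ has length at least $2l_i$, and the demands it serves sum to at most $1$. Hence $2R\le W$. Finally, the vehicle cost is $aW$, and the $d_i$ units delivered to $v_i$ travel a distance of at least $l_i$.
\end{proof}

To \emph{trim} a tour to some of the customers it serves, shortcut it past the others and load only the demands of those that remain. The tour gets no longer, and no remaining unit of goods travels farther. So trimming never increases the cost.

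\begin{lemma}\label{match}
Given the demands in $S$, tours of cost $M(S)$ can be found in polynomial time, and $M(S)\le\sum_{v_i\in S}D_i$. If every demand in $S$ exceeds $1/3$, then also $M(S)\le Cu(\T^*)$.
\end{lemma}
\begin{proof}
Serving everyone separately costs $\sum_{v_i\in S}D_i$. Give each pair with $d_i+d_j\le1$ a weight equal to the saving from serving it on one tour, in the better direction. A maximum-weight matching~\cite{Edm} then attains $M(S)$. If all demands in $S$ exceed $1/3$, each tour of $\T^*$ serves at most two customers of $S$, and we trim it to them.
\end{proof}

If $a=0$, the vehicle can visit everyone for free while empty and then serve them separately. This costs $bR$, which is optimal by Lemma~\ref{lb}. We therefore assume $a>0$, and we read $a/b$ as $\infty$ when $b=0$.

\section{An Algorithm for Unsplittable Cu-VRPSD}

\subsection{The Algorithm}
Algorithm~\ref{alg} has two parameters $0<\theta\le\lambda\le1$. It skips the customers with demand above $\theta$ and serves them at the end. When it runs short at any other customer, it fetches $\lambda$ more units, in one trip if they fit and in two trips otherwise.

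\begin{algorithm}[ht]
\caption{A policy for unsplittable Cu-VRPSD ($ALG(\lambda,\theta)$)}
\label{alg}
\small
\begin{algorithmic}[1]
\State Compute an $\alpha$-approximate TSP tour and number the customers along it.
\State Leave the depot with a load chosen uniformly from $[0,\lambda)$.
\For{$i=1,\dots,n$}
  \State Drive to $v_i$ and observe $d_i$. Let $L$ be the load on arrival.
  \If{$d_i>\theta$}
    \State Skip $v_i$.
  \ElsIf{$d_i\le L$}
    \State Serve $v_i$.
  \ElsIf{$L+\lambda\le1$}
    \State Drive to the depot, raise the load to $L+\lambda$, drive back, and serve $v_i$.
  \Else
    \State Drive to the depot, raise the load to $d_i$, drive back, and serve $v_i$.
    \State Drive to the depot, load $L+\lambda-d_i$, and drive back to $v_i$.
  \EndIf
\EndFor
\State Drive to the depot and unload. Serve the set $S$ of skipped customers at cost $M(S)$.
\end{algorithmic}
\end{algorithm}

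In the last two branches we have $L<d_i\le\lambda$, and the vehicle leaves $v_i$ with load $L+\lambda-d_i\in[0,\lambda)$. The load never exceeds $1$, every customer is served in one delivery, and only observed demands are used. So the policy is feasible.

\subsubsection{The analysis}
\begin{lemma}\label{cost}
The expected cost of $ALG(\lambda,\theta)$ on $d$ is at most
\[
\alpha\Big(a+\frac{b\lambda}{2}\Big)\tau+\sum_{i:\,d_i\le\theta}C_i+M(\{v_i\mid d_i>\theta\}),
\]
where
\[
C_i=\frac{2a}{\lambda}\big(d_i+(d_i+\lambda-1)^+\big)\,l_i+b\Big(1+\frac{d_i}{\lambda}\Big)d_il_i .
\]
\end{lemma}
\begin{proof}
At $v_i$, the load $L$ is unchanged if $d_i>\theta$, and becomes $(L-d_i)\bmod\lambda$ otherwise. Both maps preserve the uniform distribution on $[0,\lambda)$. So the mean load on every edge of the TSP tour is $\lambda/2$, which gives the first term. The last term pays for the skipped customers.

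It remains to count the depot trips at a customer with $d_i\le\theta$. There is a first trip if $L<d_i$, which has probability $d_i/\lambda$. There is a second trip if $1-\lambda<L<d_i$, which has probability $(d_i+\lambda-1)^+/\lambda$. Each trip has vehicle cost $2al_i$. The loads on the legs between $v_i$ and the depot are
\[
(L,\ L+\lambda)\quad\text{for one trip},\qquad (L,\ d_i,\ 0,\ L+\lambda-d_i)\quad\text{for two trips}.
\]
They sum to $2L+\lambda$ in both cases, so the expected cargo cost is
\[
\frac{bl_i}{\lambda}\int_0^{d_i}(2x+\lambda)\,dx=b\Big(1+\frac{d_i}{\lambda}\Big)d_il_i .
\]
The trips at $v_i$ therefore cost $C_i$ in expectation.
\end{proof}

\subsubsection{The application}
Our final algorithm, $APPROX$, sets
\[
\lambda=\min\Big\{\frac23,\ \frac{3a}{\alpha b}\Big\},
\]
chooses $\theta\in\{\lambda/2,\lambda\}$ with a fair coin, and runs $ALG(\lambda,\theta)$. It takes polynomial time and does not need to know the distributions. Let $B=\{v_i\mid d_i>\lambda/2\}$ and $K=2a/\lambda+3b/2$.

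\begin{lemma}\label{avg}
The expected cost of $APPROX$ on $d$ is at most
\begin{equation}\label{key}
\alpha\Big(a+\frac{b\lambda}{2}\Big)W+KR+\frac14M(B).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{cost} and $\tau\le W$, the expected cost is at most $\alpha(a+b\lambda/2)W$ plus
\[
\sum_{d_i\le\lambda/2}C_i+\frac12\sum_{\lambda/2<d_i\le\lambda}C_i+\frac12M(B)+\frac12\sum_{d_i>\lambda}D_i .
\]
Here we bounded $M(\{v_i\mid d_i>\lambda\})$ by Lemma~\ref{match}. The same lemma gives $\frac12M(B)\le\frac14M(B)+\frac14\sum_{v_i\in B}D_i$. After this substitution, it suffices to show that the terms belonging to each $v_i$ sum to at most $Kd_il_i$. Since $\lambda\le2/3$, we have $(d_i+\lambda-1)^+\le(d_i-\lambda/2)^+$. Hence
\begin{align}
C_i&\le\Big(\frac{2a}{\lambda}+\frac{3b}{2}\Big)d_il_i
&&\text{if } d_i\le\lambda/2,\label{small}\\
\frac{C_i}{2}+\frac{D_i}{4}&\le\Big(\frac{2ad_i}{\lambda}-\frac a2+bd_i\Big)l_i+\Big(\frac a2+\frac{bd_i}{4}\Big)l_i
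=\Big(\frac{2a}{\lambda}+\frac{5b}{4}\Big)d_il_i
&&\text{if } \lambda/2<d_i\le\lambda,\notag\\
\frac{3D_i}{4}&\le\Big(\frac{3a}{2\lambda}+\frac{3b}{4}\Big)d_il_i
&&\text{if } d_i>\lambda.\notag
\end{align}
All three bounds are at most $Kd_il_i$.
\end{proof}

\begin{theorem}\label{main}
For all $a,b\ge0$, unsplittable Cu-VRPSD has a randomized $(\alpha+1.75)$-approximation algorithm. For $\alpha=1.5$, the ratio is $3.25<3.456$.
\end{theorem}
\begin{proof}
The case $a=0$ was settled above. For $a>0$, we show that \eqref{key} is at most $(\alpha+\frac74)\,Cu(\T^*)$.

\textbf{Case~1: $\lambda=2/3$.} Then $\alpha b/3\le3a/2$. The first two terms of \eqref{key} are
\[
\alpha\Big(a+\frac b3\Big)W+\Big(3a+\frac{3b}{2}\Big)R
=\Big(\alpha+\frac32\Big)(aW+bR)-\Big(\frac{3a}{2}-\frac{\alpha b}{3}\Big)(W-2R)-\frac{\alpha b}{3}R,
\]
which is at most $(\alpha+\frac32)\,Cu(\T^*)$ by Lemma~\ref{lb}. All demands in $B$ exceed $1/3$, so the third term is at most $\frac14Cu(\T^*)$ by Lemma~\ref{match}.

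\textbf{Case~2: $\lambda=3a/(\alpha b)$.} Substituting this value gives
\begin{equation}\label{sub}
\alpha\Big(a+\frac{b\lambda}{2}\Big)=\Big(\alpha+\frac32\Big)a,\qquad
K=\Big(\frac{2\alpha}{3}+\frac32\Big)b,\qquad
D_i\le\Big(\frac{4\alpha}{3}+1\Big)bd_il_i\ \text{ for }v_i\in B,
\end{equation}
where the last bound uses $2a\le4ad_i/\lambda$. By Lemma~\ref{match}, $\frac14M(B)\le(\frac{\alpha}{3}+\frac14)\,bR$. So \eqref{key} is at most $(\alpha+\frac32)\,aW+(\alpha+\frac74)\,bR$, and Lemma~\ref{lb} completes the proof.
\end{proof}

Taking $a=1$ and $b=0$ recovers \cite[Corollary~1]{ZX}.

\begin{corollary}\label{cor}
Unsplittable VRPSD has a randomized $(\alpha+1.75)$-approximation algorithm.
\end{corollary}

\section{An Algorithm for Unsplittable Cu-VRP}\label{sec:det}
When the demands are known, Lemma~\ref{cost} also gives a short proof of \cite[Theorem~8]{ZX}. As in that paper, we use the LP rounding of~\cite{FMRS}.

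\begin{theorem}\label{det}
For $\alpha\le1.5$ and every constant $\varepsilon>0$, unsplittable Cu-VRP has a randomized $(\alpha+1+\ln2+\varepsilon)$-approximation algorithm. For small $\varepsilon$, the ratio is below $3.194$.
\end{theorem}
\begin{proof}
Let $\T^*$ be optimal. We again assume $a>0$.

\textbf{Case~1: $3a/(\alpha b)<2/3$.} Run $ALG(\lambda,\lambda/2)$ with $\lambda=3a/(\alpha b)$. Since $\alpha\le1.5$, both $2\alpha/3+3/2$ and $4\alpha/3+1$ are at most $\alpha+3/2$. By Lemmas~\ref{lb}--\ref{cost}, \eqref{small}, and \eqref{sub}, the expected cost is at most $(\alpha+\frac32)\,Cu(\T^*)$. This suffices because $\frac12<\ln2$.

\textbf{Case~2: $3a/(\alpha b)\ge2/3$.} Let $\delta=\min\{1/3,\,4\varepsilon/9\}$ and $\lambda=\min\{1-\delta,\,2a/(\alpha b)\}$. Then $\lambda\ge4/9>\delta$ and $\delta/\lambda\le\varepsilon$. Call $v_i$ \emph{big} if $d_i>\delta$.

There are $n^{O(1/\delta)}$ tours $T$ that visit only big customers and carry exactly their total demand, which is at most $1$. Solve the linear program that minimizes $\sum_TCu(T)\,x_T$ over these tours, subject to $x\ge0$ and $\sum_{T\ni v}x_T\ge1$ for each big $v$. Trimming $\T^*$ shows that its value is at most $Cu(\T^*)$. Select each $T$ independently with probability $\min\{1,x_T\ln2\}$, and trim away repeated customers. The expected cost is at most $\ln2\cdot Cu(\T^*)$, and each big customer remains unserved with probability at most $e^{-\ln2}=1/2$.

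Now set the served demands to zero and run $ALG(\lambda,\lambda)$. If $d_i\le\delta$, then $d_i+\lambda\le1$, so $C_i\le(2a/\lambda+b+\varepsilon b)\,d_il_i$. A big customer that is still unserved contributes $C_i$ if $d_i\le\lambda$, and at most $D_i$ otherwise. Either amount is at most $2(2a/\lambda+b)\,d_il_i$, and it is paid with probability at most $1/2$. So this phase has expected cost at most
\[
\alpha\Big(a+\frac{b\lambda}{2}\Big)W+\Big(\frac{2a}{\lambda}+b+\varepsilon b\Big)R .
\]
If $\lambda=2a/(\alpha b)$, this equals $(\alpha+1)(aW+bR)+\varepsilon bR$. Otherwise $\lambda=1-\delta$, so $1/\lambda\le1+\varepsilon$, and the bound is at most
\[
(\alpha+1)(aW+bR)-\Big(a-\frac{\alpha b\lambda}{2}\Big)(W-2R)-\alpha b(1-\lambda)R+\varepsilon(2a+b)R .
\]
Since $\alpha b\lambda/2\le a$, Lemma~\ref{lb} bounds both expressions by $(\alpha+1+\varepsilon)\,Cu(\T^*)$. Adding the cost of the selected tours proves the theorem.
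\end{proof}

\section{Conclusion}
Keeping spare room in place of backup goods lets a single policy handle all cost parameters of Cu-VRPSD. This shortens the analysis and lowers the ratio from $3.456$ to $3.25$. Our policy works with any $\alpha$-approximate TSP tour. We leave open how far the ratio can be reduced for general $a$ and $b$ by using a specially constructed tour, such as the one in~\cite{ZX26}.

\end{document}
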